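\documentclass[12pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.15in,right=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Sk}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[An Alexander polynomial for MOY graphs in 3-manifolds]{An Alexander polynomial for MOY graphs in closed 3-manifolds}
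\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Wu characterized the Alexander polynomial of a positively colored MOY graph in $S^3$ by ten local relations. We study these relations in an arbitrary closed oriented $3$-manifold $M$. The solutions of the nine homogeneous relations form a space of dimension $|\Tors H_1(M)|^2$. All ten have a solution exactly when $M$ is a rational homology sphere, and a unique one exactly when $M$ is an integral homology sphere. The same holds in $r$ variables, with arbitrary non-zero colors and the exponent $r+1$ in place of $2$. As an application, two skein relations characterize the Alexander--Conway polynomial of links in every integral homology sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main results}

An MOY graph is an oriented spatial graph whose edges carry a balanced coloring. For framed trivalent MOY graphs in $S^3$ with positive integer colors, Bao and Wu constructed a normalized Alexander polynomial and proved that it is the only solution of ten local relations \cite[Theorems 1.1 and 1.2]{BW}. We recall these \emph{MOY-type relations} in Section 2. Relation (i) prescribes the value of the unknot, and relations (ii)--(x) are homogeneous.

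Being local, the relations make sense in any oriented $3$-manifold. There a graph need not lie in a ball, and neither the state sum nor the evaluation algorithm of \cite{BW} applies. We settle both existence and uniqueness for all closed $3$-manifolds. Throughout, $M$ is closed, connected and oriented, and $t\in\C^*$ is not a root of unity. A transcendental $t$ plays the role of an indeterminate. Our first result reads as follows.

\begin{theo}\label{main1}
Consider $\C$-valued isotopy invariants of non-empty framed trivalent MOY graphs in $M$ with positive integer colors.
\begin{enumerate}
\item Those satisfying the relations {\rm (ii)--(x)} form a vector space of dimension $|\Tors H_1(M;\Z)|^2$.
\item The relations {\rm (i)--(x)} have a solution if and only if $M$ is a rational homology sphere.
\item They have exactly one solution if and only if $M$ is an integral homology sphere. Its value on a link colored by $1$ and framed by a Seifert surface is the Alexander--Conway polynomial.
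\end{enumerate}
\end{theo}

For $M=S^3$ the solution is the invariant of Bao and Wu. Our second result removes the assumption that the colors are positive integers. We allow colors in a group $A\cong\Z^r$, so that the invariants depend on $r$ variables, and we keep the same ten formulas.

\begin{theo}\label{main2}
Let the colors be arbitrary non-zero elements of a group $A\cong\Z^r$ as in Section 2.1. Then the invariants satisfying {\rm (ii)--(x)} form a vector space of dimension $|\Tors H_1(M;\Z)|^{r+1}$, and statements {\rm (2)} and {\rm (3)} of Theorem \ref{main1} remain true.
\end{theo}

In particular, every integral homology sphere has a canonical multi-variable Alexander polynomial of framed MOY graphs, and the MOY-type relations determine it. For links the characterization needs no graphs.

\begin{cor}\label{links}
In an integral homology sphere, the Alexander--Conway polynomial is the only invariant $\nabla$ of non-empty oriented links that is $1$ on the unknot and satisfies
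\begin{gather*}
\nabla(\mathcal L_+)-\nabla(\mathcal L_-)=(t^{1/2}-t^{-1/2})\nabla(\mathcal L_0),\\
\nabla_2+\nabla_{-2}-(u+v)(\nabla_1+\nabla_{-1})+(uv+2)\nabla_0=0.
\end{gather*}
Here $\mathcal L_+,\mathcal L_-,\mathcal L_0$ is a skein triple, $u=t^2+t^{-2}$, $v=t^6+t^{-6}$, and $\nabla_k$ is the value after $k$ full twists are inserted in four parallel, equally oriented strands.
\end{cor}

\subsection{Relation with existing invariants}
We list the closest earlier results and the ideas that we borrow.
\begin{itemize}
\item In $S^3$, Viro \cite{Vi} defined a multi-variable $\mathfrak{gl}(1|1)$-Alexander polynomial of graphs. Bao \cite{Ba} identified its one-variable version with the invariant of \cite{BW} for positive colorings. Bao and Wu \cite{BW2} later gave a normalized multi-variable state sum and identified it with Viro's invariant. For $M=S^3$, the solution in Theorem \ref{main2} is Viro's invariant up to normalization, and the new point is its characterization.
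\item Grant \cite{Gr} and Tubbenhauer--Vaz--Wedrich \cite{TVW} gave presentations of positively colored $\mathfrak{gl}(1|1)$-webs in a ball. Enugandla \cite{En} constructed bases for them, and mentions more general surfaces as a natural next step. The positive case of Proposition \ref{ball} is a variant of these results.
\item Alexander invariants in other $3$-manifolds come from torsion \cite{Tu1} and from surgery \cite{BCGP,BI}. Some of them are known to satisfy the Conway relation; see \cite{HG} for lens spaces. For a large class of rational homology spheres, Kalfagianni and Lin \cite{KL} solved the HOMFLY relation, with initial values indexed by homotopy classes. We know of no earlier uniqueness theorem from a single initial value that covers all homology spheres.
\item For finite modular categories, possibly non-semisimple, the admissible skein module of a closed connected $3$-manifold is one-dimensional \cite{CGHP}. See \cite{BJK} for computations in lens spaces. Our category is not finite, and the answer depends on $M$. It resembles Przytycki's $q$-analogue of the first homology group \cite{Pr}.
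\item Proposition \ref{base} adapts the ambidexterity argument of \cite{GPT}. Lemma \ref{slide} is a form of the handle-slide property in \cite{CGP}. The realization of Dehn twists by colored curves is an idea of Roberts \cite{Ro}.
\end{itemize}

\subsection{Organization of the paper}
In Section 2 we state the relations and introduce a base point. In Section 3 we show that the relations give a complete description of the $\mathfrak{gl}(1|1)$ skein theory of a ball, and hence of a handlebody. In Section 4 we compute the dimension for a closed manifold from a Heegaard splitting. In Section 5 we decide when the unknot vanishes, finish the proofs of Theorems \ref{main1} and \ref{main2}, and prove Corollary \ref{links}.

\section{MOY-type relations}
\subsection{MOY graphs}
Write $t=e^\hbar$, and for $a\in\C$ put
\[
t^a=e^{\hbar a},\qquad [a]=\frac{t^{a/2}-t^{-a/2}}{t^{1/2}-t^{-1/2}}.
\]
We call $a$ \emph{generic} if $t^a\ne1$. Fix a subgroup $A\cong\Z^r$ of $\C$ that contains $1$ and whose non-zero elements are generic. For example, the values of $t^a$ on a basis of $A$ may be algebraically independent. The set of colors $P$ is either $\Z_{>0}$, in which case $A=\Z$, or $A\setminus\{0\}$.

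\begin{defn}
An \emph{MOY graph} in an oriented $3$-manifold $Y$ is an embedded oriented trivalent graph without sinks or sources. Closed loops are allowed, and so are endpoints at marked points of $\partial Y$. The edges are colored by elements of $P$, with equal incoming and outgoing sums at each vertex. The graph is \emph{framed} by an unoriented, possibly non-orientable, surface of which it is a spine.
\end{defn}

A \emph{word} is a sequence of symbols $\up_a$ and $\dn_a$ with $a\in P$. A graph in a box is a morphism from the word at its bottom to the word at its top. We write $m_{a,b}\colon\up_a\up_b\to\up_{a+b}$ for the \emph{merge} and $s_{a,b}\colon\up_{a+b}\to\up_a\up_b$ for the \emph{split}. On $\up_a\up_b$ we have the crossings $X^\pm$ and the graphs
\[
\mathsf h=s_{a',b'}\,m_{a,b},\qquad
\mathsf l^k=(m_{a,k}\otimes1)(1\otimes s_{k,b-k}),\qquad
\mathsf r^k=(1\otimes m_{k,b})(s_{a-k,k}\otimes1).
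\]
The colors $a',b'$ will be clear from the context. We also need two endomorphisms of $\up_b\dn_a$. The first, $\mathsf q$, is the square whose bottom, right, top and left sides form a counterclockwise cycle with colors $a+b,\ b,\ a+b,\ a$. The second, $\mathsf f$, is the two-vertex tree that factors through $\dn_{a-b}$.

\subsection{The relations}
The relations of \cite[Theorem 4.1]{BW} are the following.
\begin{enumerate}
\item[(i)] The $0$-framed unknot $O_a$ of color $a$ has value $1/[a]$.
\item[(ii)] A graph is $0$ if a ball, whose boundary misses it, contains a non-empty proper part of it.
\item[(iii)] A half twist of sign $\pm$ on an edge of color $a$ is a factor $t^{\mp a/4}$.
\item[(iv)] On $\up_a\up_b$,
\[
X^\pm=-\frac{t^{\mp(a+b)/2}}{[a][b]}\mathsf l^{b-a}+\frac{t^{\mp b/2}}{[a][a+b]}\mathsf h,\qquad
X^\pm=-\frac{t^{\mp(a+b)/2}}{[a][b]}\mathsf r^{a-b}+\frac{t^{\mp a/2}}{[b][a+b]}\mathsf h.
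\]
\item[(v)] Closing the strand $b$ of $s_{b,a}m_{b,a}$ on the left, or of $s_{a,b}m_{a,b}$ on the right, gives $[a][a+b]\cdot1$.
\item[(vi)] $m_{a,b}s_{a,b}=[a+b]^2\cdot1$.
\item[(vii)] $\mathsf q=\dfrac{[a+b]^3}{[a]}\,\mathsf f+[b]^2[a+b]^2\cdot1$.
\item[(viii)] $[b+d]\,(s_{a,b}\otimes1)s_{a+b,d}=[a+b]\,(1\otimes s_{b,d})s_{a,b+d}$, and likewise for merges.
\item[(ix)] On $\up_a\up_b$, \ $\mathsf r^l\,\mathsf l^k=\dfrac{[b][l][a+k]}{[a+b]}\,\mathsf h+[a+k][b-k]\,\mathsf l^{k-l}$.
\item[(x)] An edge of color $0$ joining strands of colors $a$ and $b$ is erased at the cost of a factor $[a][b]$.
\end{enumerate}
A relation is imposed in every ball, whenever all its colors lie in $P$. The one exception is that the inner edge of $\mathsf l$, $\mathsf r$ or $\mathsf f$ on a right-hand side may have color $0$, in which case (x) says how to read it. A ball can be turned over, so the mirror image of a planar relation holds as well.

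\begin{defn}
Let $X$ be a set of colored marked points on $\partial Y$, each with a small oriented interval. The \emph{skein module} $\W(Y;X)$ is the vector space spanned by the isotopy classes of non-empty framed MOY graphs in $Y$ with boundary $X$, modulo (ii)--(x).
\end{defn}

Evaluating a theta graph by (v) and by (vi) gives $[a]O_a=O_1$. Hence a solution of (i)--(x) in $M$ is a linear functional on $\W(M)$ with value $1$ on $O_1$. By (iv) and (x), the crossing $c=X^+$ of two strands of color $1$ satisfies the Conway relation
\begin{equation}\label{conway}
t^{1/2}c-t^{-1/2}c^{-1}=t^{1/2}-t^{-1/2},\qquad\text{that is,}\qquad (c-1)(c+t^{-1})=0.
\end{equation}

\subsection{The choice of a base point}
Let $M^\circ$ be the complement of an open ball $B$ in $M$. Mark two points $p,q\in\partial M^\circ$ of color $1$, one incoming and one outgoing.

\begin{prop}\label{base}
Closing up by a trivial arc in $B$ is an isomorphism $\W(M^\circ;p,q)\to\W(M)$.
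\end{prop}

\begin{proof}
We construct the inverse. Given a graph that misses $B$, create an edge of color $1$ by (vi) if necessary, pull a finger of this edge into $B$, and discard $B$.

To compare two choices, make both at once, so that $B$ contains two parallel arcs. The rest of the graph is an element $w\in\W(M^\circ;X)$, where $X$ has four points. Think of $w$ as a box with two inputs at the bottom and two outputs at the top. The two choices give its left and right closures $\tr_Lw$ and $\tr_Rw$.

Rotation of $\partial M^\circ$ through $4\pi$ about the vertical axis is a contractible loop in $SO(3)$. Hence $w$ commutes with the double full twist, which is a scalar multiple of $c^4$. The eigenvalues $1$ and $-t^{-1}$ of $c$ have distinct fourth powers, so $c$ is a polynomial in $c^4$ and commutes with $w$. Passing the closing arc over the box gives
\[
\tr_Lw=\tr_R(cwc^{-1})=\tr_Rw.
\]
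So the result is independent of the choices. It respects isotopies, which generically miss $B$. It respects the relations, because the finger can be taken outside the ball in which a relation is applied.
\end{proof}

\section{Balls and handlebodies}
\subsection{The ribbon category}
An object $Q$ of $\cC$ has a \emph{degree} $a\in\C$. It is a finite-dimensional graded space $\bigoplus_{n\in\Z}Q_n$, with parity $n$ mod $2$, together with operators $E\colon Q_n\to Q_{n-1}$ and $F\colon Q_n\to Q_{n+1}$ such that
\[
E^2=F^2=0,\qquad EF+FE=[a].
\]
Morphisms preserve $a$ and $n$ and commute with $E$ and $F$. If $Q$ and $R$ have degrees $a$ and $b$, then $Q\otimes R$ has degree $a+b$ and operators $t^{-b/2}E\otimes1+1\otimes E$ and $F\otimes1+t^{a/2}\,1\otimes F$, with the Koszul sign rule. The braiding on $Q_n\otimes R_{n'}$ is
\[
t^{-(an'+bn)/2}\ \mathrm{flip}\circ\bigl(1+(t^{1/2}-t^{-1/2})F\otimes E\bigr).
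\]
Closing a strand of degree $a$ on the right or on the left is $t^{a/2}$ or $t^{-a/2}$, respectively, times the partial supertrace.

These formulas make $\cC$ a ribbon category. It consists of weight modules of $U_q(\mathfrak{gl}(1|1))$ with $q=t^{1/2}$, in the conventions of \cite{Sa}, with the braiding divided by $q^{ab}$; see \cite{Vi} for complex weights. We use the following objects.
\begin{itemize}
\item $V_a$ has degree $a$ and basis $v_0,v_1$ in gradings $0,1$, with $Fv_0=v_1$ and $Ev_1=[a]v_0$. Its twist is $t^{-a/2}$, and its circle has value $0$. Put $V=V_1$.
\item $L$ is one-dimensional, of degree $0$ and grading $1$. Its circle has value $-1$, its twist is $1$, and its double braiding with an object of degree $a$ is $t^{-a}$.
\item $K$ is one-dimensional, of degree $\varpi=2\pi\sqrt{-1}/\hbar$ and grading $0$. Its circle has value $-1$, and all its double braidings are trivial.
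\end{itemize}
In a generic degree $a$, the operators $E$ and $F$ generate a matrix algebra. So every object of degree $a$ is a direct sum of the simple objects $V_aL^k=V_a\otimes L^{\otimes k}$, $k\in\Z$, and is determined by its graded dimension. In degree $0$ the simple objects are the $L^k$.

\begin{lemma}\label{trace}
Let $Q$ have degree $x$, and let $y$ and $x+y$ be generic. Suppose that $\pi\colon Q\otimes V_y\to V_{x+y}L^k$ and $\iota\colon V_{x+y}L^k\to Q\otimes V_y$ satisfy $\pi\iota=\kappa\cdot1$. Then the left closure of $\iota\pi$ along $Q$ is the scalar
\[
\tr_Q(\iota\pi)=(-1)^k\kappa\,[y]/[x+y].
\]
\end{lemma}

\begin{proof}
Let $\mathbf E,\mathbf F$ be the operators of $Q\otimes V_y$. Their anticommutator is a non-zero scalar, so an even operator that commutes with one of them has supertrace $0$. The operators
\[
1\otimes E-\frac{t^{x/2}[y]}{[x+y]}\mathbf E\qquad\text{and}\qquad 1\otimes F-\frac{[y]}{[x+y]}\mathbf F
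\]
anticommute with both $\mathbf E$ and $\mathbf F$. Therefore
\[
\str\bigl(\iota\pi\,(1\otimes EF)\bigr)=\frac{t^{x/2}[y]^2}{[x+y]^2}\str(\iota\pi\,\mathbf E\mathbf F).
\]
The left side is $t^{x/2}[y]\tr_Q(\iota\pi)$, and $\str(\iota\pi\,\mathbf E\mathbf F)=(-1)^k\kappa[x+y]$.
\end{proof}

Let $\Sk(Y;X)$ be the span of the $\cC$-colored ribbon graphs in $Y$ with boundary $X$, modulo all relations that hold in a ball under the Reshetikhin--Turaev functor \cite{Tu2}. Thus $\Sk(B^3;X)=\Hom(\mathbf 1,X)$. Weighting each edge by its degree turns a graph into a relative cycle. This grades $\Sk(Y;X)$ by classes $\eta\in H_1(Y,X;\C)$. In the same way, $\W(Y;X)$ is graded by $H_1(Y,X;A)$.

\subsection{From MOY graphs to ribbon graphs}
Send $\up_a$ to $V_a$ and $\dn_a$ to $V_a^*$. Write $ij$ for $v_i\otimes v_j$, and send the two vertices to the morphisms
\begin{gather*}
m_{a,b}\colon\quad 00\mapsto[a+b]v_0,\quad 10\mapsto t^{-b/2}[a]v_1,\quad 01\mapsto[b]v_1,\quad 11\mapsto0,\\
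s_{a,b}\colon\quad v_0\mapsto[a+b]\,00,\quad v_1\mapsto[a+b]\,(10+t^{a/2}\,01).
\end{gather*}

\begin{prop}
For non-empty $X$ this defines a linear map $\Psi\colon\W(Y;X)\to\Sk(Y;X)$.
\end{prop}

\begin{proof}
Orient the framing surface near each vertex. Add half twists until these orientations and those at $X$ extend over the whole surface, and compensate by (iii). A full twist is $t^{-a/2}$ in both theories. Turning a vertex over creates a crossing of its edges $a$ and $b$, half twists of one sign on these two edges, and a half twist of the other sign on the edge $a+b$. The half twists contribute $1$. The crossing is absorbed by $m$ or $s$, because the braiding fixes $00$. So the result is independent of the choices and respects (iii).

A closed graph in a ball is the closure of a scalar on some $V_a$, which gives (ii). Relations (vi) and (viii) are checked on $v_0$ and $v_0^{\otimes3}$. Relation (v) is Lemma \ref{trace} and its mirror image.

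For $a+b\ne0$ we have $V_a\otimes V_b\cong V_{a+b}\oplus V_{a+b}L$. A morphism $V_a\otimes V_b\to V_{a'}\otimes V_{b'}$ is therefore determined by its two coefficients $00\mapsto00$ and $11\mapsto11$. These are as follows.
\[
\begin{array}{c|cccc}
&X^\pm&\mathsf h&\mathsf l^k&\mathsf r^k\\\hline
00&1&[a+b]^2&[b][a+k]&[a][b+k]\\
11&-t^{\mp(a+b)/2}&0&[a][b]&[a][b]
\end{array}
\]
For $k=0$ the table agrees with (x). Relations (iv) and (ix) now follow from the identities
\begin{gather*}
[a+b]=t^{\mp a/2}[b]+t^{\pm b/2}[a],\\
[a+k][b-k+l]=[l][a+b]+[b-k][a+k-l].
\end{gather*}

The square $\mathsf q$ is a composite of two sideways copies of $\mathsf h$. By (iv), each copy equals $t^{\pm a/2}[b][a+b]X^\pm$ plus a term that factors through $V_{a-b}^*$, or through $\mathbf 1$ if $a=b$. Use opposite signs in the two copies and cancel the crossings. This gives $\mathsf q=[b]^2[a+b]^2+\kappa\,\mathsf f$ for some scalar $\kappa$, since the spaces of morphisms to and from the intermediate object are one-dimensional. Closing the left strand and using (v) and (vi), we get $[a+b]^3[a]=\kappa[a]^2$. This is (vii).
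\end{proof}

\subsection{The relations are complete in a ball}

\begin{prop}\label{ball}
For every non-empty word $X$, the map $\Psi\colon\W(B^3;X)\to\Sk(B^3;X)$ is bijective.
\end{prop}

Call $X$ \emph{good} if this holds. If the identity of $X$ is a linear combination of graphs that factor through good words, then $X$ is good.

\begin{proof}[Proof for $P=\Z_{>0}$]
By (vi) we may assume that all letters of $X$ have color $1$. After moving the endpoints, we have to show that $\End_\W(\up_1^n)\to\End(V^{\otimes n})$ is bijective for $n\ge1$.

We first lower the colors, following \cite[Section 4.3]{BW}. Let $k\ge2$ be the largest color. Open a bigon in each closed loop of color $k$. Then every edge of color $k$ runs from a merge to a split. By (vi) and (viii) we may assume that these are $m_{1,k-1}$ and $s_{k-1,1}$, and then (iv) removes the edge in favor of smaller colors. Hence $\End_\W(\up_1^n)$ is spanned by tangles of color $1$. By \eqref{conway}, (ii), (iii) and the usual induction towards descending diagrams, it is spanned by braids. So it is a quotient of the Hecke algebra $\mathcal H_n$ with quadratic relation \eqref{conway}.

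We use the following standard facts \cite{Ma}. Since $t$ is not a root of unity, $\mathcal H_n$ is semisimple, its blocks are indexed by the partitions of $n$, and the branching rules are those of the symmetric groups. On the block of a partition with content sum $j$, the full twist is $t^{j-n(n-1)/2}$. This is $t^{-kn}$ for the hook $(n-k,1^k)$, whose simple module has dimension $\binom{n-1}k$. It is $t^{-6}$ for $(2,2)$.

The idempotent $e=(\mathsf h\otimes\mathsf h)/[2]^4$ on $\up_1^4$ projects to the common $1$-eigenspace of the first and third generators of $\mathcal H_4$. It is non-zero on the simple module of $(2,2)$. On the image of $e$, the full twist is the square of the crossing $X^+$ on $\up_2\up_2$. By (iv) and (vi), $(X^+-1)(X^++t^{-2})=0$. So the full twist does not have the eigenvalue $t^{-6}$ there, and the block $(2,2)$ vanishes in $\End_\W(\up_1^4)$. Every partition that is not a hook contains $(2,2)$, so only hook blocks survive in $\End_\W(\up_1^n)$.

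Finally, $V^{\otimes n}$ contains $V_nL^k$ with multiplicity $\binom{n-1}k$, and the full twist acts there by $t^{-kn}$. The multiplicity space must therefore be the simple module of $(n-k,1^k)$. Hence the sum of the hook blocks maps isomorphically onto $\End(V^{\otimes n})$.
\end{proof}

\begin{proof}[Proof for $P=A\setminus\{0\}$]
Label the regions of a plane graph by elements of $A$, so that the color of an edge is the label on its left minus the label on its right. A new label is \emph{fresh} if it differs from all labels used so far and forms no arithmetic progression with two of them. Fresh labels always exist.

Exchange $a$ and $b$ in (vii) and rotate the relation through $\pi$. The square is unchanged, while $\mathsf f$ becomes the tree $\mathsf f'$ that factors through $\up_{b-a}$. Subtracting the two relations gives
\begin{equation}\label{fusion}
[a-b]\cdot1_{\up_b\dn_a}=\mathsf f/[a]-\mathsf f'/[b]\qquad(a\ne\pm b).
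\end{equation}
Thus two antiparallel edges can be \emph{fused} across a region labeled $x$, provided that the labels $y,z$ on their far sides satisfy $y\ne z$ and $y+z\ne2x$.

\emph{Step 1: the boundary.} Consider two neighboring strands with labels $y,x,z$, where $y$ is fresh. If they are antiparallel, \eqref{fusion} removes $x$. If they are parallel, (ix) with $k=l$ and (x) write their identity as a sum of two terms. One term removes $x$, and the other replaces it by a fresh label.

Insert a fresh label in the first strand of $X$ by (vi), and sweep from left to right with these moves. We reduce to words whose boundary labels are distinct and contain no three-term progression. Continue to apply \eqref{fusion}. In the end the word is a single pair of opposite letters, or all its letters point the same way.

In the first case $\Sk(B^3;X)$ has the arc as a basis. In the second case it is $0$, as one sees from the gradings after bending one strand, and there is no tree with boundary $X$. So it suffices to show that trees span $\W(B^3;X)$ for these words.

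\emph{Step 2: three moves.} By (iii) and (iv), plane graphs span. For a crossing with $a+b=0$, first split one strand by (vi). By (ii), and since the boundary labels are distinct, we may assume that the graph is connected. No edge has color $0$, so each inner face is an embedded polygon with at least two sides.

A \emph{bigon} with one incoming and one outgoing leg is removed by (v) or (vi). Any other bigon is a morphism between $\up_a$ and $\dn_{-a}$. It vanishes, because a full twist slides through it and $t^{-a/2}\ne t^{a/2}$.

A \emph{triangle} has two vertices of the same type, so (viii) turns it into a bigon. It is therefore $0$ or a multiple of a vertex. The multiple is non-zero if its sides form an oriented cycle.

Let $e$ be a side of an inner face with at least three sides. Suppose that the two neighboring sides point the same way around the face, and that their labels allow fusion. Fuse them and remove the resulting triangle. This \emph{flip} replaces $e$ by the other diagonal. It shortens the face by one and keeps the orientations of all other edges.

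\emph{Step 3: making the labels fresh.} Replace every vertex by a counterclockwise triangle with a fresh label. The sides of an old inner face are now alternately old and new, and the new ones all point the same way around it. Flip all old sides of old inner faces. Then flip further sides until each old inner face is a triangle or a bigon, and remove it. Each flip is allowed, because it involves two different fresh labels. Now all labels are distinct and contain no three-term progression.

\emph{Step 4: removing the faces.} We show that any connected plane graph with such labels is a combination of trees. We use induction on the number of inner faces, and then on the length of a shortest inner face $R$. Bigons and triangles can be removed, so assume that $R$ has at least four sides.

If two sides of $R$ border the same region, a circle through these two sides encloses a part with two legs. This part has at least one inner face, but fewer than the whole graph. By induction it is $0$ or a multiple of an arc.

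Otherwise, any side whose two neighbors point the same way around $R$ can be flipped. If there is no such side, the directions of the sides change after every second side. So some two consecutive sides form a directed path from a split to a merge. One of them joins two vertices of the same type, and (viii) shortens $R$.
\end{proof}

\subsection{Handlebodies}
For $a\in A\setminus\{0\}$, every object of degree $a$ is a retract of a finite sum of words. Indeed, take a one-letter word of degree $a$ and tensor it with $(V\otimes V^*)^{\otimes n}$. For large $n$ this contains any given $V_aL^k$, by the graded dimension.

\begin{prop}\label{handlebody}
Let $H$ be a handlebody, let $X$ be a non-empty set of marked points colored by $P$, and let $\eta\in H_1(H,X;A)$. Then $\Psi\colon\W(H;X)_\eta\to\Sk(H;X)_\eta$ is bijective.
\end{prop}

\begin{proof}
Cut $H$ into a ball along disks $D_1,\dots,D_g$. We can arrange that each $a_i=D_i\cdot\eta$ is non-zero, by pushing $\partial D_i$ across a point of $X$ if necessary.

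By general position, each of the two modules is obtained as follows. Take the direct sum of the skein modules of the ball over all boundary conditions on the disks, and divide by the relations that move a morphism through a disk. For $\Sk$, the boundary conditions on $D_i$ are the objects of degree $a_i$. For $\W$, they are the words of degree $a_i$.

By Proposition \ref{ball}, the skein modules of the ball and the morphisms between words are the same in both theories. So the two modules are coends of one functor, over a category and over a full subcategory. They agree, because every object is a retract of a finite sum of objects of the subcategory.
\end{proof}

\section{Closed 3-manifolds}
Present $M^\circ$ as a handlebody $H$ of genus $g\ge1$ with $2$-handles attached along a cut system $\beta=(\beta_1,\dots,\beta_g)$ in $\Sigma=\partial H$. The points $p,q$ lie on $\Sigma$, away from $\beta$. Put $\Sk=\Sk(H;p,q)$. Graphs in the collar $\Sigma\times[0,1]$ act by stacking on the outside. For $R=\Z$, $A$ or $\C$, we identify $H_2(M;R)$ with the set of $h\in R^g$ such that $\sum h_j\beta_j=0$ in $H_1(H;R)$.

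\subsection{Handle slides}
By general position, a skein module of $M^\circ$ is that of $H$ modulo \emph{slides}. A slide over $\beta_j$ passes an edge through the cocore of the $j$-th handle. It has \emph{degree} $x$ if it adds $x\beta_j$ to the homology class. A bundle of parallel edges counts as one edge, colored by the tensor product.

\begin{defn}
Let $N=N(\beta)=\bigoplus_\eta N_\eta$ be the quotient of $\Sk$ by the slides of degree $0$.
\end{defn}

\begin{lemma}\label{action}
There is an action $h\mapsto T_h$ of $\C^g$ on $N$ such that every slide of degree $x$ over $\beta_j$ has the effect of $T_h$, where $h_j=x$ and the other entries of $h$ are $0$. Moreover,
\begin{equation}\label{coinv}
\W(M)\cong\Bigl(\bigoplus_{\eta\in H_1(H,\{p,q\};A)}N_\eta\Bigr)\Big/\bigl(T_h-1:h\in A^g\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Two slides of the same degree over $\beta_j$, applied to one graph, give the same element of $N$. To see this, draw the cocore as a vertical line. Isotope the two edges, colored $Q$ and $R$, so that they pass in front of it from left to right. Slide $R$ behind the line. Bend $Q$ into an S-shape that passes the line three times: in front to the right, behind to the left, and behind to the right. The middle piece and $R$ form a bundle of degree $0$, which we may bring to the front. Now $R$ is in front, and $Q$ is isotopic to a strand behind the line.

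Edges of every degree are available. For any $R\neq0$, the evaluation $R^*\otimes R\otimes V\to V$ splits. So the strand at $p$ equals a strand with a small $R$-colored loop attached by a coupon. Define $T_h$ by attaching such loops of degrees $h_j$ and sliding them over the $\beta_j$. This is the action of a collar graph $\alpha_h$. Slides along disjoint paths commute, so $T_h$ descends to $N$. By the first paragraph, it does not depend on the choices, and $T_hT_{h'}=T_{h+h'}$.

By Propositions \ref{base} and \ref{handlebody}, $\W(M)$ is the quotient of $\bigoplus\Sk_\eta$, summed over the classes with coefficients in $A$, by the slides of MOY graphs. It remains to see that these generate all slides with degree in $A$.

Suppose that the edge $Q$ has non-zero degree. Since $Q$ is a retract of a sum of words, we may assume that it is a word. Cut the edge open at $\Sigma$ and apply Proposition \ref{handlebody} with these additional marked points. This expresses the slide through slides of MOY graphs. If $Q$ has degree $0$, slide it together with a strand colored $V$, and then slide that strand back.
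\end{proof}

\subsection{The action of the first homology}
Let $\delta$ be an oriented link in the complement of a graph $G$. Let $\ell_\delta G$ be the union of $G$ with $\delta$ colored by $L$, multiplied by $-1$ for each component of $\delta$. Since $L$ is invertible, with circle $-1$ and twist $1$, this element is unchanged by saddle moves, births, and changes of the framing or of self-crossings of $\delta$. So it depends only on the homology class of $\delta$ in the complement of $G$. The meridian of an edge of degree $a$ acts by $t^{-a}$.

Using curves in the collar, we obtain an action of $\Lambda=H_1(\Sigma\setminus\{p,q\};\Z)$ on $\Sk$. It also acts when there are further marked points of degree $0$, and it descends to $N$. On $N_\eta$ we have
\begin{equation}\label{eqs}
\ell_{\beta_j}=1,\qquad \ell_{\partial D}=t^{-D\cdot\eta}\quad\text{for every proper disk }D\subset H\setminus\{p,q\}.
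\end{equation}
Let $\mathcal O_\eta$ be the quotient of $\C[\Lambda]$ by \eqref{eqs}. Let $\mathcal X_\eta(\beta)$ be the set of characters $\omega\colon\Lambda\to\C^*$ that satisfy \eqref{eqs}.

The curves $\partial D$ generate the kernel of $\Lambda\to H_1(H;\Z)$. This kernel meets the span of the $\beta_j$ in $H_2(M;\Z)$, and the quotient of $\Lambda$ by both subgroups is $H_1(M;\Z)$. Therefore
\begin{equation}\label{ring}
\mathcal O_\eta\cong
\begin{cases}
\C[H_1(M;\Z)]&\text{if }t^{h\cdot\eta}=1\text{ for all }h\in H_2(M;\Z),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

The module $N_\eta$ is finitely generated over $\mathcal O_\eta$. Indeed, choose disks $D_i$ as in Proposition \ref{handlebody}, with each $a_i=D_i\cdot\eta$ generic. We may assume that a graph crosses $D_i$ in a single edge colored $V_{a_i}L^{k_i}$. Applying $\ell_\delta$ for curves $\delta$ dual to the disks makes all $k_i$ zero. What remains is a finite-dimensional space of morphisms in a ball.

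\begin{lemma}\label{loops}
Let $\gamma\subset\Sigma$ be a simple closed curve that misses the marked points. Stacking $\gamma$, with the surface framing and the color $V_y\otimes V_y^*$, acts as $2-\ell_\gamma-\ell_\gamma^{-1}$.
\end{lemma}

\begin{proof}
The composition factors of $V_y\otimes V_y^*$ are $\mathbf 1,\mathbf 1,L,L^{-1}$. So it suffices to show that a loop is additive under an exact sequence $0\to Q'\xrightarrow{i}Q\xrightarrow{j}Q''\to0$ of degree $0$. The sequence splits after tensoring with $V$. Write
\[
1_{Q\otimes V}=(i\otimes1)\rho+\sigma(j\otimes1),\qquad\text{where }\rho(i\otimes1)=1\text{ and }(j\otimes1)\sigma=1.
\]
Bring the strand at $p$ next to the loop, insert this identity, and carry the coupons $i$ and $j$ around the loop. The two terms become the loops colored $Q'$ and $Q''$.
\end{proof}

\subsection{Dehn twists}
For a framed oriented knot $J$, write $J_y$ for $J$ colored by $V_y$.

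\begin{lemma}\label{slide}
Let $J$ be disjoint from a graph $G$, and let $\lambda$ be its framing longitude. Let $G'$ be obtained by a band sum of an edge of $G$ with $\lambda$. Suppose that this edge has degree $x$ when oriented along $J$, and that $y$ and $y-x$ are generic. Then there are integers $k_s$ and graphs $G_s$, obtained from $G\cup J_y$ by inserting a coupon where the band meets $J$, such that
\[
\sum_sG_s=G\cup J_y,\qquad \frac1{[y-x]}\,G'\cup J_{y-x}=\frac1{[y]}\sum_s\ell_\lambda^{k_s}G_s.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the color of the edge, and draw it to the left of $J$. Decompose $1_{Q\otimes V_{y-x}}=\sum_s\iota_s\pi_s$ according to simple summands $W_s=V_yL^{k_s}$. The number of summands is $\dim_\C Q$. Insert this identity where the two strands begin to run together, and carry $\iota_s$ around $J$. Then $J$ is colored by $W_s$ and carries the coupon $\hat\pi_s\hat\iota_s$, where
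\[
\hat\iota_s\colon Q^*\otimes W_s\to V_{y-x},\qquad \hat\pi_s\colon V_{y-x}\to Q^*\otimes W_s
\]
are obtained by bending the leg $Q$.

Since $L$ is invertible, $\hat\pi_s\hat\iota_s=\phi_s\otimes1_{L^{k_s}}$ for some $\phi_s\in\End(Q^*\otimes V_y)$. So the factor $L^{k_s}$ splits off as a loop along $\lambda$, and contributes $(-1)^{k_s}\ell_\lambda^{k_s}$.

If $k_s=k_{s'}$, Lemma \ref{trace} gives
\[
\hat\iota_s\hat\pi_{s'}=\tr_Q(\iota_s\pi_{s'})=\delta_{ss'}(-1)^{k_s}[y-x]/[y].
\]
If $k_s\neq k_{s'}$, then $\phi_s$ and $\phi_{s'}$ factor through non-isomorphic simple objects. Hence the morphisms $e_s=(-1)^{k_s}[y]\phi_s/[y-x]$ are non-zero orthogonal idempotents. Their sum is $1$, because $Q^*\otimes V_y$ has length $\dim_\C Q$. Let $G_s$ be the graph with the coupon $e_s$.
\end{proof}

Let $\tau$ be a Dehn twist, of either sign, along an oriented simple closed curve $\gamma\subset\Sigma\setminus\{p,q\}$. Let $J$ be a copy of $\gamma$ in the collar, with framing $\varepsilon=\pm1$ relative to $\Sigma$. We choose $\varepsilon$ so that surgery on $J$ turns the collar into the mapping cylinder of $\tau$ \cite{Li}. Let $\alpha$ be a collar graph with endpoints away from $\gamma$. Then $\tau(\alpha)$, placed outside $J$, is obtained from $\alpha$, placed inside $J$, by one band sum with $\lambda$. The band sum is applied to the bundle of those edges that cross $\gamma$.

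For generic $y$, let $\Omega_y$ be the operator that stacks $J_y/[y]$. When $J_y$ is outermost, we have $\ell_\lambda=t^{-\varepsilon y}\ell_\gamma$. So Lemma \ref{slide} gives
\begin{equation}\label{twist}
\Omega_y\,\alpha\,G\equiv\tau(\alpha)\,\Omega_{y-x}\,G\pmod{(\ell_\gamma-t^{\varepsilon y})\Sk}.
\end{equation}
Here $x=\pm\gamma\cdot\alpha$ is the degree of the bundle, and $y-x$ is assumed to be generic.

For a $\Lambda$-module, we call its quotient by all $\ell_\delta-\omega(\delta)$ the \emph{fiber} at $\omega$. We denote the fiber of $N_\eta$ by $N_{\eta,\omega}$.

\begin{prop}\label{fiber}
For every $\eta$ and every $\omega\in\mathcal X_\eta(\beta)$, the fiber $N_{\eta,\omega}$ is one-dimensional.
\end{prop}

\begin{proof}
Suppose first that $M=S^3$. Then $\C^g$ permutes the classes $\eta$ simply transitively, and the quotient of $N$ by this action is $\Sk(B^3;p,q)=\C$. So evaluation in the ball is an isomorphism $\ev\colon N_\eta\to\C$. Also $\mathcal O_\eta=\C$, which proves the claim.

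In general, let $\gamma$ be a curve with $\omega(\gamma)\ne1$, and choose $y$ with $t^{\varepsilon y}=\omega(\gamma)$. Extend $\omega$ from the inner boundary of the punctured collar to the complement of $J$, giving the meridian of $J$ the value $t^{-y}$. Let $\omega'$ be the restriction to the outer boundary, and put $\eta'=\eta+y\gamma$.

The extension is trivial on $\lambda$, so $\omega'\circ\tau=\omega$. Also $\omega'(\partial D)=t^{-D\cdot\eta'}$ for every disk $D$. Thus $\omega'\in\mathcal X_{\eta'}(\tau\beta)$.

The operator $\Omega_y$ maps the fiber of $\Sk_\eta$ at $\omega$ to the fiber of $\Sk_{\eta'}$ at $\omega'$. Stacking $\gamma$ with the color $V_y^*$ gives a map in the other direction. By Lemma \ref{loops}, both composites are non-zero multiples of
\[
2-\omega(\gamma)-\omega(\gamma)^{-1}\ne0.
\]
So $\Omega_y$ is an isomorphism of fibers. The same is true in the presence of further marked points of degree $0$.

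The relations defining $N(\beta)$ have the form $\alpha'G-\alpha''G$. Here $G$ has two further endpoints on some $\beta_j$, colored by an object of degree $0$, and $\alpha',\alpha''$ join them along the two arcs of $\beta_j$. By \eqref{twist} with $x=0$, the isomorphism $\Omega_y$ carries these relations onto those for $\tau\beta$. Hence
\[
\Omega_y\colon N(\beta)_{\eta,\omega}\xrightarrow{\ \cong\ }N(\tau\beta)_{\eta',\omega'}.
\]

Dehn twists along curves $\gamma_1,\dots,\gamma_n$ take $\beta$ to a cut system that defines $S^3$ \cite{Li}. For this purpose, only the isotopy class of $\gamma_i$ in the closed surface $\Sigma$ matters. Pushing $\gamma_i$ across $p$ multiplies the value of the current character on it by $t^{\pm1}$. So at each step we can arrange that this value is not $1$. We obtain an isomorphism
\begin{equation}\label{functional}
f_{\mathbf y}=\ev\circ\,\Omega_{y_n}\cdots\Omega_{y_1}\colon N_{\eta,\omega}\to\C.\qedhere
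\end{equation}
\end{proof}

\subsection{The dimension of the skein module}
Suppose that $\mathcal O_\eta\ne0$. By \eqref{ring}, $\mathcal O_\eta$ is a product of $|\Tors H_1(M;\Z)|$ Laurent polynomial rings in $b_1(M)$ variables. Accordingly, $N_\eta$ is a direct sum of that many \emph{components}. Each component is finitely generated and has one-dimensional fibers at all maximal ideals. So it is locally free of rank one. It is in fact free, since a Laurent polynomial ring is a unique factorization domain.

For $h\in H_2(M;\C)$, the operator $T_h$ preserves $N_\eta$. Passing an $L$-loop through the collar graph $\alpha_h$ gives
\begin{equation}\label{comm}
T_h\ell_\delta=t^{h\cdot\delta}\ell_\delta T_h,
\end{equation}
where $h\cdot\delta$ is the intersection pairing of $M$, with a suitable sign convention. Torsion classes pair trivially with $h$, so $T_h$ preserves each component.

\begin{lemma}\label{generator}
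Each component has a generator that is fixed by $T_h$ for all $h\in H_2(M;\C)$.
\end{lemma}

\begin{proof}
Let $v$ be any generator. Then $T_hv$ is a unit times $v$, and a unit is a scalar times a monomial. By \eqref{comm}, the exponent of this monomial is a homomorphism from $H_2(M;\C)$ to $\Z^{b_1(M)}$. It is zero, because $H_2(M;\C)$ is divisible. So $T_hv=\chi(h)v$ for a character $\chi$.

We claim that $\chi$ is holomorphic. Take the functional $f_{\mathbf y}$ of \eqref{functional} at a point $\omega$ of the given component, so that $f_{\mathbf y}(v)\ne0$. For small $h$, use \eqref{twist} to move $\alpha_h$ past $\Omega_{y_1},\dots,\Omega_{y_n}$ in turn. Each error term vanishes in the fiber through which the remaining operators factor. In the end $\alpha_h$ has become a composite of slides over the cut system of $S^3$, and these do not affect $\ev$. Representing $v$ by a fixed combination of graphs, we get
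\[
\chi(h)f_{\mathbf y}(v)=\ev\,\Omega_{y_n-x_n(h)}\cdots\Omega_{y_1-x_1(h)}\,v,
\]
where the $x_i(h)$ are linear in $h$. The right side evaluates fixed diagrams with varying colors $V_{y_i-x_i(h)}$, so it is holomorphic near $h=0$. Hence $\chi(h)=t^{h\cdot\kappa}$ for some $\kappa\in H_1(M;\C)$.

Next let $h\in H_2(M;\Z)$. We compute $T_{\varpi h}$ by sliding small circles colored by $K$. It stacks the $K$-colored multicurve $\sum h_j\beta_j$ and multiplies by $(-1)^{\sum|h_j|}$. The multicurve bounds an oriented surface $Z\subset H$ without closed components, which induces its framing. Strands colored by $K$ pass freely through all other strands. So we can remove the multicurve by cutting the bands of $Z$ and erasing its disks, and each of these steps contributes $-1$. The Euler characteristic of $Z$ has the parity of its number $\sum|h_j|$ of boundary circles. Thus $T_{\varpi h}=1$.

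It follows that $\kappa$ is an integral class. By \eqref{comm}, the generator $\ell_\kappa^{-1}v$ is fixed by every $T_h$.
\end{proof}

\begin{theo}\label{dimension}
We have $\dim\W(M)=|\Tors H_1(M;\Z)|^{r+1}$.
\end{theo}

\begin{proof}
The orbits of $A^g$ on the classes $\eta$ in \eqref{coinv} correspond to the elements $\xi\in H_1(M;A)$, and each stabilizer is $H_2(M;A)$. So $\W(M)$ is the direct sum, over all $\xi$, of the coinvariants of one $N_\eta$ under $H_2(M;A)$.

Non-zero elements of $A$ are generic. By \eqref{ring}, therefore, $\mathcal O_\eta\ne0$ exactly when $\xi$ pairs trivially with $H_2(M;\Z)$, that is, when $\xi$ is torsion. There are $|\Tors H_1(M;\Z)|^r$ such classes.

For each of them, $N_\eta$ has $|\Tors H_1(M;\Z)|$ components. By Lemma \ref{generator} and \eqref{comm}, a component has a basis $\ell_\delta v$, with $\delta\in H_1(M;\Z)/\Tors$, on which $T_h$ acts by $t^{h\cdot\delta}$. Only $\delta=0$ survives in the coinvariants.
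\end{proof}

\section{Properties and applications}
\subsection{The unknot}
Choose an arc $u\subset\Sigma$ from $p$ to $q$ that misses $\beta$. Pushing it into $H$ gives an element $U\in\Sk$ that represents $O_1$. Let $\eta_0$ be its class.

\begin{prop}\label{vanish}
If $b_1(M)>0$, then $O_1=0$ in $\W(M)$.
\end{prop}

\begin{proof}
Choose a simple closed curve $\gamma\subset\Sigma\setminus u$ of infinite order in $H_1(M;\Z)$. Let $G$ be the union of $U$ with two parallel copies of $\gamma$, colored $V$ and $V^*$. By Lemma \ref{loops}, $G=(2-\ell_\gamma-\ell_\gamma^{-1})U$.

Join $U$ by a band to the copy colored $V$. Let $G_k$ be the result of inserting $k$ full twists in this band, next to $u$. By \eqref{conway}, $G_2-G_0$ is a non-zero multiple of $G$. On the other hand, the belt trick undoes two full twists by passing the band around the sphere $\partial M^\circ$. The band has degree $0$, so $G_2=G_0$ in $N$. Hence $G=0$ in $N_{\eta_0}$.

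On each component of $N_{\eta_0}$, the operator $\ell_\gamma$ is a non-constant monomial. So $2-\ell_\gamma-\ell_\gamma^{-1}$ is injective on this free module, and $U=0$.
\end{proof}

\subsection{The Alexander--Conway polynomial}
Let $M$ be a rational homology sphere. Let $\mathcal L\subset M$ be a link with a connected Seifert surface $Z_0$ and rational Seifert matrix $S_M$. Its Alexander--Conway polynomial is
\[
\nabla_M(\mathcal L)=\det(t^{1/2}S_M-t^{-1/2}S_M^T).
\]
We take the sign convention for $S_M$ that gives the Conway relation of Corollary \ref{links}.

\begin{prop}\label{exist}
If $b_1(M)=0$, there is a solution of {\rm (i)--(x)} whose value on every such link, colored by $1$ and framed by $Z_0$, is $\nabla_M(\mathcal L)$.
\end{prop}

\begin{proof}
Since $H_2(M;A)=0$, the space $N_{\eta_0}$ is a direct summand of $\W(M)$ by \eqref{coinv}. After cutting $\mathcal L$ open, we may assume that $Z_0\subset H$ and $Z_0\cap\Sigma=u$. Then $\mathcal L$ has class $\eta_0$. The character $\omega_0(\delta)=t^{-\delta\cdot Z_0}$ lies in $\mathcal X_{\eta_0}(\beta)$ and depends only on $u$.

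We construct the functional \eqref{functional} at $\omega_0$ with special curves. Let $u_i$ be the image of $u$ under the first $i$ Dehn twists, and choose $\gamma_i$ to meet $u_{i-1}$ exactly once. This is possible: first isotope it off $u_{i-1}$, and then push it across $p$.

Surgery on $J_i$ makes the $i$-th layer of the collar a product. The product rectangle between $u_{i-1}$ and $u_i$ meets the core of the surgery torus once. Before the surgery, we therefore have an annulus $Z_i$ that is bounded by the boundary of this rectangle and by $J_i$, and that induces the framing of $J_i$. Put $Z=Z_0\cup Z_1\cup\dots\cup Z_n$, and orient the $J_i$ as parts of $\partial Z$.

The character $\delta\mapsto t^{-\delta\cdot Z}$ extends $\omega_0$. It is $t^{-1}$ on the meridian of each $J_i$ and trivial on its longitude. So we may take all $y_i=1$.

On tangles of color $1$ in a ball, $\ev$ satisfies \eqref{conway}. Up to a non-zero constant independent of $\mathcal L$, the value $f_{\mathbf y}(\mathcal L)$ is therefore the Conway polynomial of $\mathcal L\cup J_1\cup\dots\cup J_n\subset S^3$. The closure of $Z$ is a Seifert surface for this link, with Seifert matrix
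\[
\begin{pmatrix}S&C\\C^T&\mathsf B\end{pmatrix}.
\]
Here $S$ is the Seifert matrix of $Z_0$ in $S^3$, and $\mathsf B$ is the linking matrix of the framed link $J_1\cup\dots\cup J_n$. Surgery on this link gives $M$. Hence $|\det\mathsf B|=|H_1(M;\Z)|$ and $S_M=S-C\mathsf B^{-1}C^T$. Taking a Schur complement, we find that the Conway polynomial in $S^3$ equals
\[
(t^{1/2}-t^{-1/2})^n\det\mathsf B\cdot\nabla_M(\mathcal L).
\]
Thus $f_{\mathbf y}(\mathcal L)$ is a fixed non-zero multiple of $\nabla_M(\mathcal L)$. Rescale $f_{\mathbf y}$, and extend it by zero on the other summands of $\W(M)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
The solutions of (ii)--(x) form the dual of $\W(M)$, whose dimension is given by Theorem \ref{dimension}. By Propositions \ref{vanish} and \ref{exist}, $O_1\ne0$ exactly when $b_1(M)=0$. In that case the solutions of (i)--(x) form an affine space of dimension $|H_1(M;\Z)|^{r+1}-1$. This space is a point exactly when $H_1(M;\Z)=0$, and Proposition \ref{exist} then gives the values on links.
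\end{proof}

\begin{ex}
In a lens space of order $n$, the positively colored solutions of (i)--(x) form an affine space of dimension $n^2-1$. In the Poincar\'e sphere there is exactly one solution. In $S^1\times S^2$ and in the $3$-torus there is none, although (ii)--(x) have a non-zero solution, which is unique up to scale.
\end{ex}

\subsection{Links in homology spheres}

\begin{proof}[Proof of Corollary \ref{links}]
Let $\W'$ be the skein module of framed tangles of color $1$, modulo (iii), \eqref{conway} and the vanishing of the block $(2,2)$ of $\mathcal H_4$. Closing one strand of \eqref{conway} shows that a trivial circle next to a strand vanishes. So the Hecke algebra argument proves Proposition \ref{ball} for $\W'$. The proofs of Propositions \ref{base} and \ref{handlebody} and of \eqref{coinv} then apply to $\W'$, with words in $\up_1$ and $\dn_1$. Hence $\W'(M)\cong\W(M)$ with $P=\Z_{>0}$, and this space is one-dimensional.

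In an integral homology sphere, a framed link has a total writhe $w$. Multiplication by $t^{-w/2}$ turns an unframed invariant satisfying the Conway relation into a framed invariant satisfying (iii) and \eqref{conway}. In the unframed normalization, the full twist $\Theta$ on four strands acts by $t^{6},t^2,t^{-2},t^{-6}$ on the hook blocks and by $1$ on $(2,2)$. The second relation of the corollary is
\[
(\Theta+\Theta^{-1}-u)(\Theta+\Theta^{-1}-v)=0,
\]
where $u,v$ are as in its statement. The left side is a non-zero multiple of the central idempotent of $(2,2)$. So the invariants satisfying both relations are exactly the functionals on $\W'(M)$. By Proposition \ref{exist}, they are the multiples of $\nabla_M$.
\end{proof}

\begin{rem}
We have used throughout that $t$ is not a root of unity. At a root of unity, some denominators in the relations vanish, and we make no claim about that case.
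\end{rem}

\end{document}
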